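\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Coefficients of inverse theta functions]{Exact and uniform asymptotic formulas for coefficients of inverse theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Manschot found an asymptotic expansion, for fixed $m$ and $k$, of the coefficients $a_{m,k}(n)$ of a family of Jacobi forms of negative index. We prove a convergent Rademacher-type formula for these coefficients for all $m$, $k$, and $n$. We show that this formula is also an asymptotic expansion which is uniform in all three parameters, with an exponentially small error term that is best possible. Finally, we prove that the expansion of Bringmann and Manschot, written with Bessel functions of positive order, converges precisely for $k\leq 3$.
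\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Inverse theta functions are the simplest Jacobi forms of negative index. Their coefficients count partitions with given crank \cite{AG} or birank \cite{HL}, and they are the Betti numbers of Hilbert schemes of points on surfaces \cite{Go}. Because of the pole in the elliptic variable, the Fourier coefficients with respect to this variable involve false theta functions. The exact formulas of Rademacher and Zuckerman \cite{RZ} therefore do not apply to them directly. The known asymptotic formulas \cite{BD,BM,LZ} keep the weight fixed and give expansions in powers of $n^{-1/2}$. In this paper we obtain an exact formula, together with the optimal error for its truncation after any given number of terms, uniformly in all parameters.

\subsection{Statement of results}
Let $e(x):=e^{2\pi i x}$, $q:=e(\tau)$, $\zeta:=e(w)$, $(x)_j:=\prod_{i=0}^{j-1}(1-xq^i)$, and $P(q):=1/(q)_\infty$. For $k\in\N$ write $P(q)^k=\sum_{n\geq0}p_k(n)q^n$. Following \cite{BM}, we define $a_{m,k}(n)$ by
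\begin{equation}\label{gen}
\sum_{\substack{n\geq 0\\ m\in\Z}}a_{m,k}(n)\zeta^mq^n
:=\frac{iq^{\frac k{24}}\big(\zeta^{\frac12}-\zeta^{-\frac12}\big)}{\theta_1(w;\tau)\eta(\tau)^{k-3}}
=\frac{(q)_\infty^{2-k}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty},\qquad |q|<|\zeta|<|q|^{-1}.
\end{equation}
These numbers are even in $m$ and vanish for $|m|>n$. Throughout we assume that $|m|\leq n$ and set
\[
\nu:=n-|m|.
\]
Bringmann and Manschot \cite[Theorem 1.1]{BM} proved that, for fixed $m$, $k$, and $N$,
\begin{multline}\label{BMthm}
a_{m,k}(n)=(2\pi)^{-\frac k2}\sum_{\ell=1}^N d_{m,k}(\ell)\left(\pi\sqrt{\frac{k}{6n}}\right)^{1+\ell+\frac k2}I_{-1-\ell-\frac k2}\left(\pi\sqrt{\frac{2kn}3}\right)\\
+O\left(n^{-1-\frac N2-\frac k4}e^{\pi\sqrt{2kn/3}}\right).
\end{multline}
The constants $d_{m,k}(\ell)$ are recalled in Section \ref{secbessel}.

Our formulas require some notation. For $c\geq1$ and $\gcd(h,c)=1$, choose $h'$ with $hh'\equiv-1\pmod c$, and let $\omega_{h,c}:=e^{\pi i\mathfrak s(h,c)}$, where $\mathfrak s(h,c)$ is the Dedekind sum. Sums over $h$ always run over reduced residues. We put
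\begin{align*}
A_c(n,\ell)&:=\sum_{h \bmod c}\omega_{h,c}^k\,e\left(\frac{\ell h'-nh}{c}\right),\\
\CI_\mu(u,v)&:=\sum_{j\geq0}\frac{(2\pi u)^{\mu+j}(2\pi v)^j}{j!\,\Gamma(\mu+j+1)},
\end{align*}
using the principal branch of $u^\mu$. Thus $\CI_\mu(u,v)=(u/v)^{\mu/2}I_\mu(4\pi\sqrt{uv})$ for $u,v>0$. For $r\in\frac12+\Z$ let
\[
\lambda_r(j):=\frac{j^2}2+rj,\qquad \Delta_r:=n-\frac k{24}+\frac{r^2}2,\qquad \delta_\ell:=\frac k{24}-\ell,
\]
and
\begin{multline*}
T_c^{(r)}:=\frac{2\pi}{c^{3/2}}\sum_{0\leq\ell<\frac k{24}}p_k(\ell)\sum_{j=1}^c(-1)^jA_c\big(n-\lambda_r(j),\ell\big)\\
\times\int_{-\sqrt{2\delta_\ell}}^{\sqrt{2\delta_\ell}}\frac{e\big((j+r)x/c\big)}{1+e(x)}\,
\CI_{\frac{k+1}2}\left(\frac{\delta_\ell-x^2/2}{c},\frac{\Delta_r}{c}\right)dx.
\end{multline*}
The path of integration is the semicircle in the upper half-plane. For $k\leq3$ it may be replaced by the real segment. Finally, we set
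\[
T_c=T_c(m,k,n):=T_c^{(|m|+1/2)}-T_c^{(|m|-1/2)}.
\]

\begin{theorem}\label{exact}
For all $k\geq1$ and $|m|\leq n$ we have the absolutely convergent expansion
\[
a_{m,k}(n)=\sum_{c\geq1}T_c.
\]
If $n>k/24$, then for all $N\geq1$ and $\varepsilon>0$
\begin{equation}\label{tail}
\sum_{c>N}|T_c|\ll_{k,\varepsilon}(nN)^\varepsilon N^{-\frac k2}\exp\left(\frac{\pi}{N+1}\sqrt{\frac{2k\nu}3}\right).
\end{equation}
\end{theorem}

For $k=1$, the following corollary gives the number of partitions of a large integer $n$ with any prescribed crank as the integer nearest to a sum of $\lfloor\sqrt n\rfloor$ terms.

\begin{corollary}
Uniformly for $|m|\leq n$ we have, as $n\to\infty$,
\[
a_{m,k}(n)=\sum_{c\leq\sqrt n}T_c+O_{k,\varepsilon}\left(n^{-\frac k4+\varepsilon}\right).
\]
\end{corollary}

The error term in \eqref{BMthm} depends on $m$ and $k$, and it is smaller than the main term only by a power of $n$. Our second theorem removes both dependences and saves an exponential factor.

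\begin{theorem}\label{uniform}
For all $N\geq1$, $k\geq1$, and $|m|\leq n$ we have
\begin{equation}\label{unif}
a_{m,k}(n)=\sum_{c=1}^NT_c+O_N\left(p_k(\nu)\exp\left(-\frac{\pi N}{N+1}\sqrt{\frac{2k\nu}3}\right)\right),
\end{equation}
where the implied constant depends only on $N$. For every $k$ and $N$, this error term is attained along a sequence of pairs $(m,n)$ with $\nu\to\infty$. Moreover, for fixed $m$ and $k$ we have, as $n\to\infty$,
\begin{equation}\label{R1}
a_{m,k}(n)-T_1\sim\frac{(-1)^{n+m}}{\sqrt2}\,p_k(n)\,e^{-\pi\sqrt{kn/6}}.
\end{equation}
\end{theorem}

To compare the error with the main term, we determine the size of $a_{m,k}(n)$ in the same range. Let
\[
G_m(q):=\sum_{j\geq0}(-1)^jq^{\frac{j(j+1)}2+|m|j}\left(1-q^{j+1}\right).
\]

\begin{theorem}\label{leading}
Let $k\geq1$ and $|m|\leq n$, and define $\rho\in[0,1)$ by $k\sum_{j\geq1}j\rho^j/(1-\rho^j)=\nu$. Then, with absolute implied constants,
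\[
a_{m,k}(n)=G_m(\rho)\,p_k(\nu)\left(1+O\left(\frac1{\sqrt{k(k+\nu)}}\right)\right),\qquad G_m(\rho)\asymp\sqrt{\frac k{k+\nu}}.
\]
\end{theorem}

\begin{corollary}
As $k(n-|m|)\to\infty$ in any manner, we have
\[
a_{m,k}(n)=T_1\left(1+O\left(\sqrt{1+\frac\nu k}\;e^{-\pi\sqrt{k\nu/6}}\right)\right),
\]
with an absolute implied constant.
\end{corollary}

We finally return to \eqref{BMthm}. Let $U_\ell$ be its $\ell$th term, including the factor $(2\pi)^{-k/2}$, with $I_{-1-\ell-k/2}$ replaced by $I_{1+\ell+k/2}$. For even $k$ this changes nothing. For odd $k$ it changes each term by an amount that decays exponentially in $n$, so that \eqref{BMthm} remains valid.

\begin{theorem}\label{bessel}
Let $n\geq1$ and $|m|\leq n$. The series $\sum_{\ell\geq1}U_\ell$ converges if and only if $k\leq3$. In this case its sum is $T_1$, and so its difference from $a_{m,k}(n)$ is given by \eqref{R1}.
\end{theorem}

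\subsection{Motivation and earlier work}
Let $S$ be a smooth projective surface with $\beta_1(S)=0$, and let $k=\beta_2(S)+2$. By G\"ottsche's formula \cite{Go}, $a_{m,k}(n)$ is the Betti number $\beta_{2n+2m}$ of the Hilbert scheme of $n$ points on $S$. Theorems \ref{uniform} and \ref{leading} are thus uniform in the surface, the number of points, and the cohomological degree. The multiplicities $b_{m,k}(n)=a_{m,k}(n)-a_{m+1,k}(n)$ of the Lefschetz representations, which are interpreted in \cite{BM} as numbers of BPS multiplets of spin $m$, inherit the exact formula. They also satisfy the analogue of \eqref{unif}; see the remark in Subsection \ref{secheight}.

Uniformity in $m$ was first studied by Bringmann and Dousse \cite{BD}. They found the leading term for fixed $k$ and for $|m|$ up to a constant multiple of $\sqrt n\log n$, thereby proving a conjecture of Dyson. For $k=1$, larger $m$ were treated by Parry and Rhoades \cite{PR} and by Zhou \cite{Zh}. The strongest results that we know of are due to Liu and Zhou \cite{LZ}. For fixed $k$ they obtained expansions to all polynomial orders in wide ranges of $m$. They also showed that, uniformly in $m$ as $\nu\to\infty$,
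\[
a_{m,k}(n)\sim\frac{x\,p_k(\nu)}{(1+e^{-|m|x})^2},\qquad x=\pi\sqrt{\frac k{6\nu}}.
\]
Theorem \ref{leading} is the version of this formula in which $k$ is unrestricted.

Exact formulas with integrals like those in $T_c^{(r)}$ were found by Bringmann and Nazaroglu \cite{BN} for unimodal sequences, which corresponds to $k=2$ and $m=0$. Cesana \cite{Ce} treated false theta functions divided by $\eta$. This is the weight zero situation that arises for $k=1$ and $m=0$.

Note also that $a_{m,k}(n)$ is an alternating sum of $O(\sqrt n)$ values of $p_k$, a fact used in \cite{LZ}. It can therefore always be written as a combination of that many Rademacher--Zuckerman series. Theorem \ref{exact} gives a single series, and \eqref{tail} reflects square root cancellation in the alternating sum. We do not claim that the power of $N$ in \eqref{tail} is optimal.

The main difficulty in Theorem \ref{uniform} is the uniformity in $k$. The number of polar terms grows with $k$, and a constant factor lost in a bound for $P(q)$ becomes an exponential loss for $P(q)^k$. We avoid such losses by using the invariance of $\im(\tau)^{1/4}|\eta(\tau)|$, together with an inequality which compares the cusp $0$ with all other cusps (Lemma \ref{height}).

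Section \ref{secfalse} contains bounds for false theta functions and for the associated Kloosterman sums. In Section \ref{seccircle} we prove Theorem \ref{exact}, following Rademacher \cite{RaJ,Ra}. Theorems \ref{uniform} and \ref{leading} are proved in Section \ref{secuniform}, and Theorem \ref{bessel} in Section \ref{secbessel}.

\section{Bounds for false theta functions}\label{secfalse}

From now on $m\geq0$ and $r\in\{m-\frac12,m+\frac12\}$. The numbers $\lambda_r(1)<\lambda_r(2)<\cdots$ are then integers which are at least $m$. Put
\[
S_r(q):=\sum_{j\geq1}(-1)^jq^{\lambda_r(j)}.
\]
After a shift of the summation index, \cite[Proposition 2.1]{BM} states that
\begin{equation}\label{falsegen}
\sum_{n\geq0}a_{m,k}(n)q^n=\vartheta_m(q)P(q)^k,\qquad \vartheta_m(q):=S_{m+\frac12}(q)-S_{m-\frac12}(q)=q^mG_m(q).
\end{equation}

We will repeatedly use partial summation. If all partial sums of a sequence $f(1),f(2),\dots$ are bounded by $B$, then for $\re(w)>0$ and $1\leq J\leq\infty$
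\begin{equation}\label{abel}
\Bigg|\sum_{j\leq J}f(j)e^{-\lambda_r(j)w}\Bigg|
=\Bigg|w\int_m^\infty e^{-xw}\sum_{\substack{j\leq J\\ \lambda_r(j)\leq x}}f(j)\,dx\Bigg|
\leq B\,\frac{|w|}{\re(w)}\,e^{-m\re(w)}.
\end{equation}
Let $\gcd(h,c)=1$. Replacing $j$ by $j+c$ multiplies $(-1)^je(h\lambda_r(j)/c)$ by
\begin{equation}\label{anti}
(-1)^{c+h(c+1)}=-1.
\end{equation}
The partial sums of this sequence are thus bounded by $2c$, and \eqref{abel} gives
\begin{equation}\label{Gbound}
\left|G_m\left(e(h/c)e^{-w}\right)\right|\leq4c\,\frac{|w|}{\re(w)}.
\end{equation}
The same bound holds for $q^{-m}S_r(q)$. Near the positive real axis we need more precise information. (Taking differences to obtain bounds uniform in $m$ is also the method of \cite[Section 2]{LZ}.)

\begin{lemma}\label{Glemma}
Let $0\leq\rho<1$ and $\beta:=1-\rho$. With absolute implied constants, we have $G_m(\rho)\asymp\beta$, and $G_m(q)\ll\beta$ for $|q-\rho|\leq\beta/2$.
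\end{lemma}

\begin{proof}
Inserting Euler's identity $1/(\zeta q)_\infty=\sum_{j\geq0}\zeta^jq^j/(q)_j$ into \eqref{gen} gives
\[
G_m(q)=(q)_\infty^2\sum_{j\geq0}\frac{q^{2j}}{(q)_j(q)_{j+m}}.
\]
Hence $G_m(\rho)\geq G_0(\rho)>0$. Since $G_0(\rho)\sim\beta/4$ as $\rho\to1$ by \cite[Lemma 2.3]{BM}, the lower bound follows.

The coefficients of $G_m$ are bounded by $2$, which proves the upper bound for $\rho\leq\frac12$. Otherwise we may write $q=e^{-w}$ with $|w|\asymp\re(w)\asymp\beta$. Put $\lambda:=\lambda_{m+1/2}$ and $g(x):=e^{-w\lambda(x)}(1-e^{-w(x+1)})$. Then
\[
G_m(q)=g(0)-\frac{g(1)}2-\frac12\sum_{j\geq1}\big(g(2j-1)-2g(2j)+g(2j+1)\big)\ll\beta+\int_1^\infty|g''(x)|\,dx.
\]
For $x\geq1$ we have $2\leq x+1\leq2\lambda'(x)$ and $(x+1)\lambda'(x)\leq4\lambda(x)$. Using $|1-e^{-w(x+1)}|\leq|w|(x+1)$, we find
\[
g''(x)\ll\left(\beta^3\lambda(x)+\beta^2\right)\lambda'(x)e^{-\re(w)\lambda(x)}.
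\]
The integral of the right-hand side is $O(\beta)$.
\end{proof}

The next proposition provides the cancellation needed in weight zero. Put
\[
D:=24\Delta_r=24n-k+12r^2\in\Z,\qquad B_c:=c^{1+\varepsilon}\gcd(D,c)^{\frac12}.
\]

\begin{proposition}\label{kloost}
For all $\ell\in\Z$ and $J\geq1$ we have
\[
\sum_{j=1}^J(-1)^jA_c\big(n-\lambda_r(j),\ell\big)\ll_\varepsilon B_c.
\]
\end{proposition}

\begin{proof}
In this proof $h$ is a positive integer prime to $6c$, and $\bar h$ is an inverse of $h$ modulo $24c$. Call a function of $h$ \emph{admissible} if it is the product of a real Dirichlet character modulo $24c$ and a function of absolute value $1$ that depends only on $h$ modulo $24$. Products of admissible functions are admissible. For a real character $\xi$ and integers $u$ and $v$, the bounds of Weil and Sali\'e (see \cite[Corollary 11.12 and Section 12.3]{IK}) give
\begin{equation}\label{weil}
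\sum_{h\bmod 24c}\xi(h)\,e\left(\frac{uh+v\bar h}{24c}\right)\ll_\varepsilon c^{\frac12+\varepsilon}\gcd(u,v,c)^{\frac12}.
\end{equation}
All characters modulo $24$ are real, so \eqref{weil} holds for every admissible $\xi$.

The matrix $\left(\begin{smallmatrix}\bar h&*\\c&h\end{smallmatrix}\right)\in\operatorname{SL}_2(\Z)$ has upper right entry divisible by $24$. Comparing the formulas of Dedekind \cite[Theorem 3.4]{Ap} and Petersson \cite[Chapter 4, Theorem 2]{Kn} for its $\eta$-multiplier, we obtain
\[
\omega_{h,c}^{-1}\,e\left(\frac{h+\bar h}{24c}-\frac18\right)=
\begin{cases}
\left(\frac hc\right)e\left(\frac{(h+\bar h-3)c}{24}\right)&\text{for odd }c,\\[4pt]
\left(\frac ch\right)e\left(\frac{(h+\bar h)c+3h-3-3ch}{24}\right)&\text{for even }c.
\end{cases}
\]
Thus $\omega_{h,c}$ is an admissible function times $e((h+\bar h)/(24c))$.

Let $f(j):=(-1)^jA_c(n-\lambda_r(j),\ell)$. By \eqref{anti} we have $f(j+c)=-f(j)$, and so
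\[
f(j)=\frac1c\sum_{\substack{0<b<2c\\ b\text{ odd}}}\widehat f(b)\,e\left(-\frac{bj}{2c}\right),\qquad
\widehat f(b):=\sum_{j=1}^cf(j)\,e\left(\frac{bj}{2c}\right).
\]
Summing geometric series shows that the partial sums of $f$ are $O(\log(2c)\max_b|\widehat f(b)|)$. To bound $\widehat f(b)$, we substitute $u=2j+2r$ and complete the square. This gives
\[
\sum_{j=1}^c(-1)^je\left(\frac{h\lambda_r(j)}c+\frac{bj}{2c}\right)
=\frac14\,e\left(-\frac{(b+c)r}{2c}-\frac{4r^2h+(b+c)^2\bar h}{8c}\right)\sum_{\substack{u\bmod 8c\\ u\equiv c\bmod 2}}e\left(\frac{hu^2}{8c}\right).
\]
By the classical evaluation of quadratic Gauss sums, the last sum equals $(1+i^h)\left(\frac{2c}h\right)\sqrt{8c}$ for either parity of $c$. This is $4\sqrt c$ times an admissible function.

Every reduced residue modulo $c$ has the same number of lifts to a reduced residue modulo $24c$. Hence, for some admissible $\xi$,
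\[
\big|\widehat f(b)\big|\leq\sqrt c\;\Bigg|\sum_{h\bmod 24c}\xi(h)\,e\left(\frac{-Dh+\left(k-24\ell-3(b+c)^2\right)\bar h}{24c}\right)\Bigg|.
\]
The claim now follows from \eqref{weil}.
\end{proof}

\section{Use of the Circle Method}\label{seccircle}

In this section implied constants may depend on $k$ and on $\varepsilon$, which we take to be small. Near a reduced fraction $h/c$ we write $\tau=\frac hc+\frac{iz}{c^2}$ with $\re(z)>0$. Then \cite[Theorem 5.1]{Ap}
\begin{equation}\label{trans}
P(q)=\omega_{h,c}\left(\frac zc\right)^{\frac12}\exp\left(\frac\pi{12z}-\frac{\pi z}{12c^2}\right)P\left(e(h'/c)\,e^{-2\pi/z}\right).
\end{equation}
Put $X_j:=n-\frac k{24}-\lambda_r(j)=\Delta_r-\frac12(j+r)^2$ and
\[
\Theta_\ell(z):=\sum_{j\geq1}(-1)^jA_c\big(n-\lambda_r(j),\ell\big)\,e^{2\pi X_jz/c^2}.
\]
For every $b\in\Z$, equation \eqref{trans} yields
\begin{equation}\label{hsum}
\sum_{h\bmod c}e\left(\frac{bh'}c\right)S_r(q)P(q)^kq^{-n}=\left(\frac zc\right)^{\frac k2}\sum_{\ell\geq0}p_k(\ell)\,e^{2\pi\delta_\ell/z}\,\Theta_{\ell+b}(z).
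\end{equation}
If $\re(1/z)\geq1$, then $\re(z)\geq|z|^2$. In this region \eqref{abel} and Proposition \ref{kloost} show that, uniformly in $\ell$,
\begin{equation}\label{Thetabound}
\Theta_\ell(z)\ll\frac{B_c}{|z|}\,e^{2\pi\nu\re(z)/c^2}.
\end{equation}
The same bound holds for all partial sums of $\Theta_\ell$.

\subsection{The integral along a Ford circle}
The Ford circle $\mathcal C_{h,c}$, oriented clockwise, is parametrized by $z=1/(1+it)$ with $t\in\R$. On it $d\tau=c^{-2}z^2dt$. The integrals in the next lemma converge absolutely by \eqref{trans} and the bound \eqref{Gbound} for $q^{-m}S_r(q)$.

\begin{lemma}\label{ford}
We have
\begin{equation}\label{Tint}
T_c^{(r)}=\sum_{h\bmod c}\int_{\mathcal C_{h,c}}S_r(q)P(q)^kq^{-n}\,d\tau
\end{equation}
and
\begin{equation}\label{Tbound}
T_c^{(r)}\ll B_c\,c^{-2-\frac k2}\exp\left(\frac\pi c\sqrt{\frac{2k\nu}3}\right).
\end{equation}
\end{lemma}

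\begin{proof}
Let $\mu:=1+\frac k2$, $V\geq1$, and $z=1/(V+it)$. Expanding in powers of $X$ and using Laplace's integral for $1/\Gamma$, we find for real $\delta$ and $X$ that
\begin{equation}\label{laplace}
\int_\R\left(\frac zc\right)^{\mu+1}e^{2\pi\delta/z+2\pi Xz/c^2}dt=
\begin{cases}\frac{2\pi}c\,\CI_\mu\left(\frac\delta c,\frac Xc\right)&\text{if }\delta>0,\\ 0&\text{if }\delta\leq0.\end{cases}
\end{equation}
We insert \eqref{hsum} with $b=0$ into the right-hand side of \eqref{Tint}. Since $|z|^\mu$ is integrable, \eqref{Thetabound} allows us to integrate term by term. The result is
\begin{equation}\label{jseries}
\frac{2\pi}c\sum_{0\leq\ell<\frac k{24}}p_k(\ell)\sum_{j\geq1}(-1)^jA_c\big(n-\lambda_r(j),\ell\big)\,\CI_\mu\left(\frac{\delta_\ell}c,\frac{X_j}c\right).
\end{equation}
Reading \eqref{laplace} backwards with an arbitrary $V\geq1$ and using \eqref{Thetabound}, we see that \eqref{jseries} is
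\[
\ll B_c\,c^{-\mu-1}\exp\left(\frac{\pi kV}{12}+\frac{2\pi\nu}{c^2V}\right).
\]
The choice $V=1+c^{-1}\sqrt{24\nu/k}$ gives the bound in \eqref{Tbound}.

It remains to show that \eqref{jseries} equals $T_c^{(r)}$. We use Sonine's integral in the form
\[
\CI_\mu\left(\frac\delta c,\frac{\Delta-y^2/2}c\right)=\frac1{\sqrt c}\int_{-\sqrt{2\delta}}^{\sqrt{2\delta}}\CI_{\mu-\frac12}\left(\frac{\delta-x^2/2}c,\frac\Delta c\right)e\left(\frac{xy}c\right)dx.
\]
On comparing powers of $\Delta$, this reduces to Poisson's integral
\[
y^{-\mu}J_\mu(2y)=\frac1{\sqrt\pi\,\Gamma(\mu+\frac12)}\int_{-1}^1\left(1-x^2\right)^{\mu-\frac12}e^{2ixy}dx
\]
for the orders $\mu,\mu+1,\dots$. We take $y=j+r$ and move the path to the upper semicircle. By \eqref{anti}, the sum over $1\leq j\leq cJ$ under the integral sign equals the sum over $1\leq j\leq c$ multiplied by
\[
\frac{1-(-e(x))^J}{1+e(x)}.
\]
The numerator is bounded by $2$ on the path, and it tends to $1$ as $J\to\infty$ except at the endpoints. There the denominator has at most a simple zero, while $\CI_{\mu-1/2}$ vanishes to order $\frac{k+1}2\geq1$. Dominated convergence finishes the proof.
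\end{proof}

\subsection{The integral along the remaining arcs}
Let $a^{(r)}$ be the coefficient of $q^n$ in $S_r(q)P(q)^k$. We compute it by integrating along Rademacher's path of order $N$; see \cite[Chapter 5]{Ap}. Let $c_1$ and $c_2$ be the denominators of the left and right neighbors of $h/c$ among the fractions with denominator at most $N$. They are determined by
\[
N-c<c_1,c_2\leq N,\qquad c_1\equiv-h',\quad c_2\equiv h'\pmod c.
\]
The path consists of the arcs $-c_1/c\leq t\leq c_2/c$ of the circles $\mathcal C_{h,c}$ with $c\leq N$. By Lemma \ref{ford}, $\sum_{c\leq N}T_c^{(r)}-a^{(r)}$ is the sum of the integrals over the complementary arcs.

Fix $c$ and $t$, and consider the set of $h$ for which $t$ belongs to the complementary arc. This set is empty unless $1+|t|>N/c$, and it is described by the condition that $h'$ lies in an interval modulo $c$. Its indicator function may therefore be written as $\sum_{b\bmod c}\gamma_b\,e(bh'/c)$ with $\sum_b|\gamma_b|\ll\log(2c)$. Now \eqref{hsum} and \eqref{Thetabound} give
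\begin{align*}
\sum_{c\leq N}T_c^{(r)}-a^{(r)}
&\ll e^{2\pi\nu}\sum_{c\leq N}\frac{B_c\log(2c)}{c^{2+k/2}}\int_{1+|t|>N/c}\frac{dt}{(1+|t|)^{1+k/2}}\\
&\ll e^{2\pi\nu}N^{-\frac k2}\sum_{c\leq N}\frac{B_c\log(2c)}{c^2}.
\end{align*}
If $D\neq0$, then $B_c\leq|D|^{1/2}c^{1+\varepsilon}$. If $D=0$, then $B_c=c^{3/2+\varepsilon}$, but in this case $3$ divides $k$, so that $k\geq3$. In both cases the right-hand side tends to zero as $N\to\infty$, and $\sum_c|T_c^{(r)}|$ converges by \eqref{Tbound}. Together with \eqref{falsegen}, this proves the exact formula.

If $n>k/24$, then $0<D\ll n^2$, and
\[
\sum_{c>N}\frac{B_c}{c^{2+k/2}}\leq\sum_{d\mid D}d^{\frac12}\sum_{\substack{c>N\\ d\mid c}}c^{-1-\frac k2+\varepsilon}\ll N^{-\frac k2+\varepsilon}\sum_{d\mid D}d^{-\frac12}\ll(nN)^\varepsilon N^{-\frac k2}.
\]
Thus \eqref{tail} follows from \eqref{Tbound}, and Theorem \ref{exact} is proved.

\section{Uniformity in $m$ and $k$}\label{secuniform}

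Throughout this section we put
\[
\alpha:=\frac\nu k,\qquad s:=\sqrt{24\alpha},\qquad M:=\inf_{0<x<1}\big(\log P(x)-\alpha\log x\big).
\]
For $\nu\geq1$ the infimum is attained at the number $\rho$ of Theorem \ref{leading}. For $\nu=0$ we have $M=0$. The letter $\kappa$ denotes positive constants, which may change from line to line. These and the implied constants are absolute in Subsection \ref{secsaddle}, and they depend only on $N$ in Subsections \ref{secoutside} and \ref{secheight}.

\subsection{The integral through the saddle point}\label{secsaddle}
Using the saddle point method in the form of Hayman \cite{Ha}, we prove Theorem \ref{leading} together with the lower bound
\begin{equation}\label{plower}
p_k(\nu)\gg k^{-\frac12}(1+\alpha)^{-\frac34}e^{kM}.
\end{equation}
Both statements are trivial for $\nu=0$, so let $\nu\geq1$.

Put $\beta:=1-\rho$ and $L:=k\rho/\beta$. Recall that $\log P(q)=\sum_{j\geq1}\sigma(j)q^j/j$, where $\sigma(j)$ is the sum of the divisors of $j$. Since $\sigma(j)\geq j$ and $\sum_{j\leq x}\sigma(j)\ll x^2$, we have
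\[
\sum_{j\geq1}j^\ell\sigma(j)\rho^j\asymp\rho\,\beta^{-\ell-2}\qquad(\ell=0,1,2).
\]
For $\ell=0$ the sum equals $\alpha$. It follows that
\[
\beta\asymp(1+\alpha)^{-\frac12},\qquad L\asymp\nu\beta\gg\sqrt\nu\gg\beta^{-1},\qquad v:=k\sum_{j\geq1}j\sigma(j)\rho^j\asymp\frac L{\beta^2}.
\]
In particular, Lemma \ref{Glemma} gives the stated size of $G_m(\rho)$.

Let $\chi(\theta):=e^{-i\nu\theta}P(\rho e^{i\theta})^k/P(\rho)^k$. By Cauchy's formula,
\[
p_k(\nu)=\frac{e^{kM}}{2\pi}\int_{-\pi}^\pi\chi(\theta)\,d\theta,\qquad
a_{m,k}(n)=\frac{e^{kM}}{2\pi}\int_{-\pi}^\pi\chi(\theta)\,G_m\left(\rho e^{i\theta}\right)d\theta.
\]
For $|\theta|\leq\pi$ we have
\begin{equation}\label{chidecay}
-\log|\chi(\theta)|\geq k\sum_{j\geq1}\rho^j(1-\cos j\theta)=L\,\frac{(1+\rho)(1-\cos\theta)}{|1-\rho e^{i\theta}|^2}\gg L\min\left(\frac{\theta^2}{\beta^2},1\right).
\end{equation}
Moreover $\log\chi(\theta)=-v\theta^2/2+O(L|\theta/\beta|^3)$. Therefore
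\begin{equation}\label{chigauss}
\chi(\theta)-e^{-v\theta^2/2}\ll L\,|\theta/\beta|^3\,e^{-\kappa L\theta^2/\beta^2}\qquad(|\theta|\leq\beta).
\end{equation}
These estimates give $p_k(\nu)=e^{kM}(2\pi v)^{-1/2}(1+O(L^{-1/2}))$. Hence
\begin{equation}\label{plower2}
p_k(\nu)\gg\beta L^{-\frac12}e^{kM}
\end{equation}
once $\nu$ exceeds an absolute constant. For the remaining $\nu$, the bound \eqref{plower2} follows from $p_k(\nu)\geq k^\nu/\nu!$ and $e^{kM}\leq P(\frac1{2k})^k(2k)^\nu\ll k^\nu$. Since $L\leq k/\beta$, we obtain \eqref{plower}.

By Lemma \ref{Glemma} and Cauchy's estimates, there is a number $g_1\ll\rho$ such that
\[
G_m\left(\rho e^{i\theta}\right)-G_m(\rho)=g_1\theta+O\left(\rho\,\theta^2/\beta\right)\qquad(|\theta|\leq\beta/4).
\]
For all $\theta$, the left-hand side is $O(\rho/\beta)$, because the coefficients of $G_m$ are bounded. We multiply by $\chi(\theta)$ and integrate. As $\theta e^{-v\theta^2/2}$ is odd, \eqref{chidecay} and \eqref{chigauss} yield
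\[
a_{m,k}(n)-G_m(\rho)p_k(\nu)\ll e^{kM}\left(\rho\beta^2L^{-\frac32}+\rho\beta^{-1}e^{-\kappa L}\right)\ll e^{kM}\rho\beta^2L^{-\frac32}.
\]
By \eqref{plower2} and Lemma \ref{Glemma}, the relative error is $O(\rho/L)$. Since $\rho/L=\beta/k\asymp(k(k+\nu))^{-1/2}$, this proves Theorem \ref{leading}.

\subsection{The integral outside the Ford circles}\label{secoutside}
Let $C:=N+1$ and $R_N:=a_{m,k}(n)-\sum_{c\leq N}T_c$. Define
\[
\Pi(Y):=\log P\left(e^{-2\pi Y}\right),\qquad \phi(Y):=-\log\left(Y^{\frac14}\eta(iY)\right)=\frac{\pi Y}{12}-\frac14\log Y+\Pi(Y).
\]
For a parameter $Y\geq\frac43$ we put
\[
y:=\frac1{C^2Y},\qquad H(Y):=2\pi\left(\alpha-\frac1{24}\right)y+\frac14\log y+\phi(Y).
\]

\begin{lemma}\label{outside}
For all $Y\geq\frac43$ we have $R_N\ll k^{-\frac12}Y^{-\frac32}e^{kH(Y)}$.
\end{lemma}

\begin{proof}
The coefficient $a_{m,k}(n)$ is the integral of $\Phi(\tau):=G_m(q)P(q)^kq^{-\nu}$ over one period of the line $\im(\tau)=y$. The Ford discs with $c\leq N$ have disjoint interiors, and each of them cuts a chord out of this line. We replace each chord by the arc above it and apply \eqref{Tint}. This gives
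\begin{equation}\label{LA}
R_N=\int_{\mathcal L}\Phi(\tau)\,d\tau-\int_{\mathcal A}\Phi(\tau)\,d\tau.
\end{equation}
Here $\mathcal L$ is the part of the line outside these discs, and $\mathcal A$ consists of the parts of their boundaries below the line, both taken modulo $1$.

Let $Y'\geq\sqrt3/2$ be the largest imaginary part in the $\operatorname{SL}_2(\Z)$-orbit of $\tau$. The invariance of $\im(\tau)^{1/4}|\eta(\tau)|$ and the inequality $|P(q)|\leq P(|q|)$ imply
\begin{equation}\label{invar}
\frac1k\log\left|P(q)^kq^{-\nu}\right|\leq2\pi\left(\alpha-\frac1{24}\right)\im(\tau)+\frac14\log\im(\tau)+\phi(Y').
\end{equation}
The function $\phi$ is convex, and $\phi(\sqrt3/2)<0.268<0.277<\phi(4/3)$. Therefore
\begin{equation}\label{convex}
\phi(Y')\leq\phi(Y)-\frac{Y-Y'}{100}\qquad\text{if }Y'\leq Y.
\end{equation}

On $\mathcal L$ we write $\tau=\frac hC+y(u+i)$, where $h/C$ is a reduced fraction with denominator $C$ nearest to $\re(\tau)$. Then $|u|\ll Y$. The imaginary parts in the orbit of $\tau$ are the numbers $y/|c\tau+d|^2$ with $c\geq0$ and $\gcd(c,d)=1$. They are at most $1$ for $c\leq N$, at most $Y/(1+u^2)$ for $c=C$, and at most $YC^2/(C+1)^2$ for $c>C$. Thus $Y-Y'\geq\kappa Y\min(u^2,1)$. By \eqref{Gbound}, \eqref{invar}, and \eqref{convex},
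\begin{equation}\label{onL}
\Phi(\tau)\ll(1+|u|)\exp\left(kH(Y)-\kappa kY\min\left(u^2,1\right)\right).
\end{equation}
Since $d\tau=y\,du$, the integral along $\mathcal L$ satisfies the claimed bound.

On $\mathcal A$ we have $Y'=1$ and $\im(\tau)=|z|^2/c^2\leq y\leq\frac3{16}$, where $z=1/(1+it)$. The function $\frac18\log x-\frac{\pi x}{12}$ increases on $(0,\frac3{16}]$. Hence \eqref{invar} and \eqref{convex} give
\[
\left|P(q)^kq^{-\nu}\right|\leq\left(\frac{\im(\tau)}y\right)^{\frac k8}e^{kH(Y)-\kappa kY}\ll Y^{\frac18}|z|^{\frac14}e^{kH(Y)-\kappa kY}.
\]
Moreover $G_m(q)\ll|z|^{-1}$ by \eqref{Gbound}, and $|d\tau|\leq|z|^2dt$. As $|z|^{5/4}$ is integrable, we obtain
\begin{equation}\label{onA}
\int_{\mathcal A}\Phi(\tau)\,d\tau\ll Y^{\frac18}e^{kH(Y)-\kappa kY}.
\end{equation}
This also satisfies the claimed bound.
\end{proof}

\subsection{The choice of $Y$}\label{secheight}
The following inequality will be multiplied by $k$. It is therefore essential that it has no error term.

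\begin{lemma}\label{height}
For every $\alpha\geq0$ there is a $Y\geq\frac43$ with $Y\gg\sqrt{1+\alpha}$ such that
\[
H(Y)\leq M-\frac NC\cdot\frac{\pi s}6.
\]
\end{lemma}

\begin{proof}
With $W:=CY$ we have
\[
H(Y)=\frac\pi{12C}\left(\frac{s^2-1}W+W\right)-\frac12\log W+\Pi(Y).
\]
Note that $0\leq\Pi(Y)\leq2e^{-2\pi Y}$ for $Y\geq1$.

First let $s\leq1$. We take $Y=2$, so that $H(Y)\leq\frac\pi6-\frac12\log(2C)+\Pi(2)$. From $\log P(x)\geq x$ and $\alpha\leq\frac1{24}$ we get $M\geq\alpha(1+\log24)\geq s^2/6$. Hence
\[
M-\frac NC\cdot\frac{\pi s}6\geq-\frac{\pi^2N^2}{24C^2}.
\]
It thus suffices to check that $\frac12\log(2C)\geq\frac\pi6+\frac{\pi^2N^2}{24C^2}+\Pi(2)$. For $C=2$, $C=3$, and $C\geq4$, the left-hand side exceeds $0.69$, $0.89$, and $1.03$, respectively. The right-hand side is less than $0.63$, $0.71$, and $0.94$.

Now let $s>1$, and put $\gamma:=6/\pi$. Applying \eqref{trans} with $c=1$ to $P(e^{-2\pi/V})$ gives
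\[
\frac{12}\pi M\geq\min_{V>0}\left(\frac{s^2-1}V+V-\gamma\log V\right).
\]
From now on $V$ denotes the point at which this minimum is attained. Then
\[
s^2-1=V^2-\gamma V,\qquad V>\max(\gamma,s),\qquad \frac{12}\pi M\geq2V-\gamma-\gamma\log V.
\]
We take $W:=V+b$ with $b:=4N/3$. Then $Y=W/C$ satisfies $Y\geq\frac43$ and $Y\gg s$. Furthermore,
\[
\frac{s^2-1}W+W=2V-\gamma+\frac{b(\gamma+b)}W,\qquad\log\frac WV\geq\frac bW.
\]
Combining these formulas, we find
\begin{equation}\label{gap}
\frac{12}\pi\left(M-\frac NC\cdot\frac{\pi s}6-H(Y)\right)\geq\frac NC\left(\left(\gamma-\frac43\right)\frac bW-(2s-2V+\gamma)\right)-2\gamma\,\Pi(Y).
\end{equation}
We have $(2s)^2-(2V-\gamma)^2=4-\gamma^2\in(0,0.353)$ and $2V-\gamma>V$. Therefore
\[
2s-2V+\gamma\leq\frac{0.177}V,\qquad\text{while}\qquad\frac bW\geq\frac4{3V+4}\geq\frac{0.78}V.
\]
As $\gamma-\frac43>0.57$, the expression in the large parentheses on the right of \eqref{gap} is at least $\frac b{3W}\geq\frac2{9Y}$. The right-hand side of \eqref{gap} is thus at least $\frac1{9Y}-8e^{-2\pi Y}$, which is positive for $Y\geq\frac43$.
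\end{proof}

Since $k\pi s/6=\pi\sqrt{2k\nu/3}$, Lemmas \ref{outside} and \ref{height} give
\[
R_N\ll k^{-\frac12}(1+\alpha)^{-\frac34}e^{kM}\exp\left(-\frac{\pi N}{N+1}\sqrt{\frac{2k\nu}3}\right).
\]
Together with \eqref{plower}, this proves \eqref{unif}.

\begin{remark}
The only bound for $G_m$ used in Lemma \ref{outside} is \eqref{Gbound}, which holds up to a factor $2$ for $G_m-qG_{m+1}$. Hence, for $0\leq m<n$, formula \eqref{unif} also holds for $b_{m,k}(n)$, with $T_c$ replaced by $T_c(m,k,n)-T_c(m+1,k,n)$.
\end{remark}

\subsection{The size of the error term}
We now fix $k$ and $N$, and let $\nu\to\infty$. Put $\Lambda:=\pi\sqrt{k\nu/6}=\pi ks/12$, and take $Y=s/C$ in \eqref{LA}. Then $y=1/(Cs)$ and $e^{kH(Y)}\asymp s^{-k/2}e^{2\Lambda/C}$. By \eqref{onL} and \eqref{onA}, the arcs $\mathcal A$ and the part of $\mathcal L$ with $|u|>\Lambda^{-2/5}$ contribute $O(\exp(kH(Y)-\kappa\Lambda^{1/5}))$.

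For $|u|\leq\Lambda^{-2/5}$, equation \eqref{trans} with $z=(1-iu)/Y$ gives
\begin{align*}
P(q)^kq^{-\nu}&=\omega_{h,C}^k\,e\left(-\frac{\nu h}C\right)s^{-\frac k2}\exp\left(\frac\Lambda C\left(1-iu+\frac1{1-iu}\right)\right)(1+o(1))\\
&=\omega_{h,C}^k\,e\left(-\frac{\nu h}C\right)s^{-\frac k2}\,e^{\Lambda(2-u^2)/C}(1+o(1)).
\end{align*}
By \eqref{Gbound} and Cauchy's estimate, $G_m(q)$ is bounded in this range and differs from its value at $u=0$ by $O(|u|)$. We integrate over $u$ and use $p_k(\nu)\sim\sqrt{\pi/\Lambda}\,s^{-1-k/2}e^{2\Lambda}$ (see \cite{RZ}). Uniformly in $m$, we obtain
\begin{equation}\label{sharp}
R_N=\frac{p_k(\nu)e^{-2\Lambda N/C}}{\sqrt C}\Bigg(\sum_{h\bmod C}\omega_{h,C}^k\,e\left(-\frac{\nu h}C\right)G_m\left(e(h/C)e^{-2\pi y}\right)+o(1)\Bigg).
\end{equation}

If $m\geq\nu$, then $my\to\infty$, and so $G_m(e(h/C)e^{-2\pi y})\to1-e(h/C)\neq0$. Up to $o(1)$, the sum in \eqref{sharp} is then a function of $\nu$ modulo $C$ whose finite Fourier transform is not identically zero. It is therefore nonzero on some residue class. On this class the error term in \eqref{unif} is attained.

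Finally, let $N=1$ and let $m$ be fixed. We have
\[
G_m=\psi_m-q\psi_{m+1},\qquad \psi_m(q):=\sum_{j\geq0}(-1)^jq^{\frac{j(j+1)}2+mj}.
\]
For $q=-e^{-w}$, the terms of $\psi_m$ with even $j$ and those with odd $j$ each form an alternating series. By \eqref{euler} below, these series tend to $\frac12$ and $\frac12(-1)^m$ as $w\to0^+$. Thus $G_m(-e^{-w})\to1$, and \eqref{sharp} gives \eqref{R1}. This completes the proof of Theorem \ref{uniform}.

\section{Convergence of the Bessel expansion}\label{secbessel}

In this section $m$, $k$, and $n$ are fixed. The constants in \eqref{BMthm} are defined by the asymptotic expansion
\[
e^{-kz/24}\vartheta_m\left(e^{-z}\right)\sim\sum_{\ell\geq1}d_{m,k}(\ell)z^\ell\qquad(z\to0^+).
\]
Let $E_j(x)$ be the Euler polynomials. For $x>0$, the Euler--Maclaurin formula (see \cite[Lemmas 2.2 and 2.3]{BM}) gives
\begin{equation}\label{euler}
\sum_{j\geq0}(-1)^je^{-z(j+x)^2/2}\sim\frac12\sum_{\ell\geq0}E_{2\ell}(x)\frac{(-z/2)^\ell}{\ell!}.
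\end{equation}
Hence $d_{m,k}(\ell)=d^{(m+1/2)}(\ell)-d^{(m-1/2)}(\ell)$, where, as formal power series,
\begin{equation}\label{dr}
\sum_{\ell\geq0}d^{(r)}(\ell)z^\ell:=-\frac12\,e^{\left(\frac{r^2}2-\frac k{24}\right)z}\sum_{\ell\geq0}E_{2\ell}(r+1)\frac{(-z/2)^\ell}{\ell!}.
\end{equation}
The two constant terms cancel. Put $\Psi(v):=2\pi\,\CI_{1+k/2}(k/24,v)$. This is an entire function with positive Taylor coefficients. From $\partial_v\CI_\mu=2\pi\CI_{\mu+1}$ we see that
\[
U_\ell=d_{m,k}(\ell)\,\Psi^{(\ell)}(n).
\]

\begin{proof}[Proof of Theorem \ref{bessel}]
For fixed $x\in\frac12+\Z$ we have \cite[Section 24.11]{NIST}
\[
E_{2\ell}(x)\sim(-1)^\ell\,\frac{4\,(2\ell)!}{\pi^{2\ell+1}}\sin(\pi x)\qquad(\ell\to\infty).
\]
The ratio of consecutive coefficients of the last sum in \eqref{dr} thus tends to infinity, so the exponential factor does not change their leading behavior. Moreover, $\sin(\pi(r+1))$ has opposite signs for the two values of $r$. Using also the series for $\CI_\mu$, we obtain for large $\ell$
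\[
|d_{m,k}(\ell)|\asymp\left(\frac2{\pi^2}\right)^\ell\Gamma\left(\ell+\frac12\right),\qquad
\Psi^{(\ell)}(n)\asymp\frac{(\pi^2k/6)^\ell}{\Gamma\left(\ell+2+\frac k2\right)}.
\]
Therefore $|U_\ell|\asymp(k/3)^\ell\,\ell^{-(k+3)/2}$, and the series converges exactly for $k\leq3$.

Now let $k\leq3$ and $f(x):=\Psi(\Delta_r-\frac12(x+r)^2)$. The standard bound for Bessel functions of complex argument gives
\[
f(x)\ll(1+|x|)^{-\frac{k+3}2}e^{\pi\sqrt{k/3}\,|\im(x)|}\ll(1+|x|)^{-2}e^{\pi|\im(x)|}.
\]
As in Lindel\"of's summation formula, we integrate $\pi f(x)/\sin(\pi x)$ around the rectangle $\frac12\leq\re(x)\leq J+\frac12$, $|\im(x)|\leq J$, and let $J\to\infty$ through integers. With \eqref{jseries}, this yields
\[
T_1^{(r)}=\sum_{j\geq1}(-1)^jf(j)=-\frac12\int_\R\frac{\Psi(n+g(t))}{\cosh(\pi t)}\,dt,
\]
where $g(t):=\frac{r^2}2-\frac k{24}-\frac12(r+\frac12+it)^2$. We expand $\Psi$ in its Taylor series at $n$. The sum of the absolute values of the terms is
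\[
\Psi(n+|g(t)|)\ll(1+|t|)^{-2}e^{\pi|t|},
\]
so we may integrate term by term. The classical formula
\[
E_j(x)=\int_\R\frac{\left(x-\frac12+it\right)^j}{\cosh(\pi t)}\,dt
\]
and \eqref{dr} show that $-\frac1{2\,\ell!}\int_\R g(t)^\ell/\cosh(\pi t)\,dt=d^{(r)}(\ell)$. Hence $T_1^{(r)}=\sum_{\ell\geq0}d^{(r)}(\ell)\Psi^{(\ell)}(n)$. Taking the difference for the two values of $r$ gives $T_1=\sum_{\ell\geq1}U_\ell$.
\end{proof}

\end{document}
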